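# The sharp range of analytic well-posedness for the MMT model on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $\alpha>0$, $\beta\in\mathbb R$ and $s\in\mathbb R$ for which the Majda–McLaughlin–Tabak (MMT) model is locally well-posed in $H^s(\mathbb R)$ with an analytic flow map. This closes the gap at negative regularity in the work of Panthee, Patterson and Wang, includes both endpoint values of $\beta$ for data of any size, and covers the weakly dispersive range $\alpha\le1$. We also settle their conjecture on fractional derivative nonlinear Schrödinger equations, with well-posedness understood as smooth dependence on the data. It holds for $-\frac14<\beta\le\frac{\alpha-1}2$ and fails at $\beta=-\frac14$.

## 1. Introduction

We study the initial value problem for the MMT model
$$
i\partial_tu+D^\alpha u=\kappa D^\beta\big(|D^\beta u|^2D^\beta u\big),\qquad u(0)=u_0,\qquad x\in\mathbb R. \tag{1.1}
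$$
Here $\alpha>0$, $\beta\in\mathbb R$, $\kappa=\pm1$, and $D$ has symbol $|\xi|$. The model was introduced in [MMT] to test weak turbulence theory. The case $\alpha=\frac12$ has the dispersion of deep water waves, and $(\alpha,\beta)=(2,0)$ is the cubic nonlinear Schrödinger equation (NLS). Smooth solutions conserve $\|u\|_{L^2}$ and the energy
$$
E(u)=\int|D^{\alpha/2}u|^2-\frac\kappa2|D^\beta u|^4\,dx .
$$

### 1.1. Main results

For $\beta=0$, local well-posedness is known for $s\ge\frac{2-\alpha}4$ when $1<\alpha<2$ [CHKL] and when $\alpha>2$ [BLLZ]. For $\alpha<1$ it is known for $s>\frac{2-\alpha}4$ [HS]. Derivative nonlinearities with $\alpha=2$ were studied in [WE].

The closest earlier work is that of Panthee, Patterson and Wang [PPW1]. They treat $1<\alpha\le2$ and $-\frac14<\beta<\frac{\alpha-1}2$, and remark that their method extends to $\alpha>2$. They prove local well-posedness for $s\ge2\beta+\frac{2-\alpha}4$ when $\beta>\frac18-\frac\alpha4$. For smaller $\beta$ they need, in addition, $s>\beta+\frac58-\frac\alpha2$ or $s\ge\frac43\beta+\frac{2-\alpha}6$. They also show that the flow is not $C^3$ if $s<2\beta+\frac{2-\alpha}4$ or $\beta\notin[-\frac14,\frac{\alpha-1}2]$. They leave open the threshold for small $\beta$ and both endpoint values of $\beta$.

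Throughout the paper we write
$$
\gamma=\alpha-1,\qquad \beta_*=\max\Big(0,\frac\gamma2\Big),\qquad
s_*=\begin{cases}2\beta+\frac{2-\alpha}4,&\alpha\ne1,\\[2pt] 2\beta+\frac12,&\alpha=1.\end{cases}
$$
We call $(\alpha,\beta,s)$ **admissible** if
$$
-\tfrac14\le\beta\le\beta_*,\qquad s\ge s_*,\qquad(\alpha,\beta,s)\ne(1,0,\tfrac12).
$$

A problem is **analytically well-posed** in $H^s$ if for every $R>0$ there is $T>0$ with the following properties. Each datum of norm less than $R$ has a solution in $C([0,T];H^s)$, the solution is unique in an auxiliary class, and it depends real-analytically on the datum. The auxiliary classes are specified in Sections 2 and 5. Negative times follow from the symmetry $u(t)\mapsto\bar u(-t)$.

### 1.2. Well-posedness

**Theorem 1.1.** *If $(\alpha,\beta,s)$ is admissible, then (1.1) is analytically well-posed in $H^s(\mathbb R)$. If $s'\le s$ and $(\alpha,\beta,s')$ is also admissible, then the $H^s$ solution exists for a time that depends on $u_0$ only through $\|u_0\|_{H^{s'}}$.*

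For $\alpha>1$, the theorem reaches $s=-\frac\alpha4$ at $\beta=-\frac14$ and $s=\frac{3\alpha-2}4$ at $\beta=\frac{\alpha-1}2$. No smallness is required. The conservation laws then give global solutions.

**Theorem 1.2.** *The solutions of Theorem 1.1 are global in each of the following cases:*

*(a) $s\ge0$ and $(\alpha,\beta,0)$ is admissible;*

*(b) $s\ge\frac\alpha2$, $(\alpha,\beta,\frac\alpha2)$ is admissible, and either $\kappa=-1$ or $\beta<\frac\gamma4$.*

### 1.3. Ill-posedness

Let $S(t)=e^{itD^\alpha}$ and $\mathcal N(u_1,u_2,u_3)=D^\beta(D^\beta u_1\,\overline{D^\beta u_2}\,D^\beta u_3)$. Set
$$
\mathcal T(f_1,f_2,f_3)(t)=\int_0^tS(t-t')\,\mathcal N\big(S(t')f_1,S(t')f_2,S(t')f_3\big)\,dt'.
$$
Up to a constant, $\mathcal T(f,f,f)$ is the third derivative of the flow at the origin. A $C^3$ flow therefore requires
$$
\sup_{0\le t\le T}\|\mathcal T(f,f,f)(t)\|_{H^s}\lesssim\|f\|_{H^s}^3 \tag{1.2}
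$$
for all $f$ such that $\hat f$ is bounded and compactly supported in $\mathbb R\setminus\{0\}$. This criterion goes back to [B] and is the one used in [PPW1].

**Theorem 1.3.** *(a) If $(\alpha,\beta,s)$ is not admissible, then (1.2) fails for every $T>0$.*

*(b) Suppose that $(\alpha,\beta,s_*)$ is admissible and $s<s_*$. For small $T>0$, the flow of Theorem 1.1 has no extension to a neighbourhood of $0$ in $H^s$, with values in $C([0,T];H^s)$, that is Fréchet differentiable at $0$.*

Theorems 1.1 and 1.3 give a complete classification for smooth flows. We make no claim about flows that are only continuous. Such flows can exist outside the admissible set: see [HKV] for the cubic NLS, and [PPW2] for a related result on the torus.

### 1.4. Derivative nonlinear Schrödinger equations

Formally, $v=D^\beta u$ solves
$$
i\partial_tv+D^\alpha v=\kappa D^{2\beta}(|v|^2v),\qquad v(0)=v_0. \tag{1.3}
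$$
The problems (1.1) in $H^s$ and (1.3) in $H^{s-\beta}$ differ at low frequencies. Conjecture 1.1 of [PPW1] states that, for $\alpha>1$ and $\beta\in[-\frac14,\frac{\alpha-1}2]$, there is $\sigma_0$ such that (1.3) is well-posed in $H^\sigma$ exactly when $\sigma\ge\sigma_0$.

**Theorem 1.4.** *If $\beta>-\frac14$ and $(\alpha,\beta,\sigma+\beta)$ is admissible, then (1.3) is analytically well-posed in $H^\sigma(\mathbb R)$. In all other cases the analogue of (1.2) fails. If $\beta=-\frac14$, $\sigma\ge\frac16$ and $\int|v_0|^2v_0\,dx\neq0$, then (1.3) has no solution in $C([0,T];H^\sigma)$ for any $T>0$.*

Thus the conjecture holds for smooth flows when $-\frac14<\beta\le\frac{\alpha-1}2$, with $\sigma_0=\beta+\frac{2-\alpha}4$. At $\beta=-\frac14$ it fails because solutions do not exist, although its analogue for (1.1) is true. As a special case, $iv_t-v_{xx}=\pm D(|v|^2v)$ is analytically well-posed in $H^{1/2}$ for large data. This equation was singled out as open in [PPW1].

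At the endpoint $2\beta=\alpha-1$, related equations with $\alpha=2$ have been solved in $H^{1/2}$ by gauge transformations [T, KT]. Contraction arguments under a smallness assumption appear in [G, P] for $\alpha=2$ and in [HIT] for $\alpha=4$. We use a decomposition of the Duhamel integral from [BIKT], and combine it with bilinear estimates as in [P, HIT]. For large data we rescale and linearise around the low-frequency part of the datum, an idea used in [BT]. Our additional observation is that the linearised operator is, up to small errors, a Volterra operator in $x$. It can therefore be inverted without a gauge transformation.

**Organisation of the paper.** Section 2 states the trilinear estimate and deduces well-posedness away from the endpoint $\beta=\frac\gamma2>0$. Sections 3 and 4 prove that estimate. Section 5 treats the endpoint, and Section 6 proves the negative results.

## 2. Function spaces and preliminary estimates

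Let $\omega(\xi)=|\xi|^\alpha$ and
$$
\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau-\omega(\xi)\rangle^b\hat u\|_{L^2_{\tau,\xi}}.
$$
For $b>\frac12$, every $u\in X^{0,b}$ can be written as $\int e^{it\lambda}S(t)f_\lambda\,d\lambda$ with $\int\|f_\lambda\|_2\,d\lambda\lesssim\|u\|_{X^{0,b}}$. Hence the space-time estimates below for free solutions transfer to $X^{0,b}$.

**Lemma 2.1** ([GTV]). *Let $\psi\in C_c^\infty(\mathbb R)$, $0\le b'<\frac12<b<1-b'$ and $0<T\le1$. Then*
$$
\|\psi(t) S(t)f\|_{X^{s,b}}\lesssim\|f\|_{H^s},\qquad
\Big\|\psi(t/T)\int_0^tS(t-t')F\,dt'\Big\|_{X^{s,b}}\lesssim T^{1-b-b'}\|F\|_{X^{s,-b'}}.
$$

The next estimates are classical; compare [KPV].

**Lemma 2.2.** *Let $\hat f$ be supported in $|\xi|\sim N\ge1$. If $\alpha\ne1$, then*
$$
\|S(t)f\|_{L^4_tL^\infty_x}\lesssim N^{\frac{2-\alpha}4}\|f\|_2. \tag{2.1}
$$
*If $\alpha>1$, then*
$$
\|S(t)f\|_{L^\infty_xL^2_t}\lesssim N^{-\gamma/2}\|f\|_2,\qquad
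\|S(t)f\|_{L^2_xL^\infty_{t\in[0,1]}}\lesssim N^{\alpha/4}\|f\|_2. \tag{2.2}
$$

*Proof.* Let $K(t,x)$ be the kernel of $S(t)$, smoothly localised to $|\xi|\sim N$. Van der Corput's lemma gives $|K|\lesssim(|t|N^{\alpha-2})^{-1/2}$, and (2.1) follows by $TT^*$.

The first bound in (2.2) follows from the substitution $\tau=\omega(\xi)$ on each half-line and Plancherel's theorem. For the second, integration by parts gives $|K|\lesssim N\langle Nx\rangle^{-2}$ when $|x|\gg|t|N^\gamma$. Therefore
$$
\sup_{|t|\le1}|K(t,x)|\lesssim N\langle Nx\rangle^{-2}+(N/|x|)^{1/2}\mathbf 1_{|x|\lesssim N^\gamma}.
$$
The right side has $L^1_x$ norm $O(N^{\alpha/2})$, and $TT^*$ finishes the proof. ∎

**Proposition 2.3.** *Let $(\alpha,\beta,s')$ be admissible and $s\ge s'$. Exclude the case $\beta=\frac\gamma2>0$. Then there are $b,b'$ as in Lemma 2.1 such that*
$$
\|\mathcal N(u_1,u_2,u_3)\|_{X^{s,-b'}}\lesssim\sum_{j=1}^3\|u_j\|_{X^{s,b}}\prod_{k\ne j}\|u_k\|_{X^{s',b}}.
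$$
*If $\beta>-\frac14$, the same holds for $D^{2\beta}(u_1\bar u_2u_3)$, with $s-\beta$ and $s'-\beta$ in place of $s$ and $s'$.*

At low regularity, the nonlinearity is defined by continuous extension from this estimate.

*Proof of well-posedness in Theorems 1.1 and 1.4, except when $\beta=\frac\gamma2>0$.* By Lemma 2.1 and Proposition 2.3 with $s=s'$, the Duhamel map is a contraction on a ball of $X^{s,b}$ for small $T$. The map is polynomial, so its fixed point is real-analytic in the datum. The same estimates on short intervals give uniqueness among restrictions of $X^{s,b}$ functions to $[0,T]$. If $s>s'$, Proposition 2.3 bounds the Picard iterates in $X^{s,b}$ for a time determined by the $H^{s'}$ norm. ∎

*Proof of Theorem 1.2, given Theorem 1.1.* By persistence of regularity, $H^\infty$ data give $H^\infty$ solutions, which conserve mass and energy. Continuous dependence extends mass conservation to $L^2$ solutions in case (a), and iteration proves (a).

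In case (b), admissibility gives $0\le\beta+\frac14\le\frac\alpha2$. Sobolev embedding yields
$$
\|D^\beta u\|_4\lesssim\|u\|_2^{1-\vartheta}\|D^{\alpha/2}u\|_2^\vartheta,\qquad\vartheta=\frac{4\beta+1}{2\alpha}.
$$
So $E$ is continuous on $H^{\alpha/2}$, and it is conserved. Mass and energy bound the $H^{\alpha/2}$ norm if $\kappa=-1$ or $4\vartheta<2$. The latter condition is $\beta<\frac\gamma4$. ∎

## 3. Bilinear estimates

Fix $c>0$. Given $N$, let $\Pi$ be the Fourier projection onto $|\xi|\ge cN$. The following is a version of the standard bilinear $L^2$ estimate; compare [OT].

**Lemma 3.1.** *Let $\alpha\ne1$. Let $\hat f$ and $\hat g$ be supported in $|\xi|\sim N$ and $|\xi|\sim M$, where $0<M\lesssim N$. Then*
$$
\|\Pi(S(t)f\,\overline{S(t)g})\|_{L^2_{t,x}}\lesssim\max(N^\gamma,M^\gamma)^{-1/2}\|f\|_2\|g\|_2 .
$$
*If $\alpha>1$ and $M\ll N$, it suffices that $\hat g$ be supported in $|\xi|\lesssim M$.*

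*Proof.* The map $(\xi,\eta)\mapsto(\xi-\eta,\omega(\xi)-\omega(\eta))$ has Jacobian $|\omega'(\xi)-\omega'(\eta)|$. When $|\xi-\eta|\ge cN$, either $\xi$ and $\eta$ have opposite signs or their ratio is bounded away from $1$. In both cases the Jacobian is $\gtrsim\max(N^\gamma,M^\gamma)$.

The function $\omega'$ is injective on $\mathbb R\setminus\{0\}$. So, for $\zeta\ne0$, the function $\eta\mapsto\omega(\eta+\zeta)-\omega(\eta)$ is strictly monotone on each component of $\mathbb R\setminus\{0,-\zeta\}$. The map above is therefore at most three-to-one almost everywhere. Change variables and apply Plancherel's theorem. ∎

For $0<\theta\le1$, define
$$
B_\theta(N,M)=\begin{cases}M^{1/2}\big(1+M\max(N^\gamma,M^\gamma)\big)^{-\theta/2},&\alpha\ne1,\\ M^{1/2},&\alpha=1.\end{cases}
$$
Note that $B_1\le B_\theta$.

**Proposition 3.2.** *Let $b>\frac12$, $0<\theta<1$ and $b'>\frac\theta2$. If $u$ and $w$ have spatial frequencies $\sim N$ and $\sim M\lesssim N$, then*
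$$
\|\Pi(u\bar w)\|_{L^2}\lesssim B_1(N,M)\|u\|_{X^{0,b}}\|w\|_{X^{0,b}}.
$$
*Either one of the two norms may be replaced by $X^{0,b'}$ if $B_1$ is replaced by $B_\theta$.*

*Proof.* Bernstein's inequality gives $\|u\bar w\|_{L^2_x}\lesssim M^{1/2}\|u\|_{L^2_x}\|w\|_{L^2_x}$. So the estimate holds with constant $M^{1/2}$ when either function is measured in $X^{0,0}$ and the other in $X^{0,b}$. Combining this with Lemma 3.1 gives the first claim, for any two exponents larger than $\frac12$. Interpolation between $X^{0,0}$ and $X^{0,b'/\theta}$ gives the second claim, because $M^{(1-\theta)/2}B_1^\theta=B_\theta$. ∎

## 4. The trilinear estimate and negative regularity

We now prove Proposition 2.3. If $(\alpha,\beta)=(1,0)$, it follows with $b'=0$ from the product estimate in $H^s$ for $s>\frac12$.

In all other cases it suffices to take $s=s'=s_*$. Indeed, the norms depend only on the moduli of the Fourier transforms, and $\langle\xi_1-\xi_2+\xi_3\rangle^r\lesssim\sum_j\langle\xi_j\rangle^r$ for $r\ge0$. Put $\sigma=s_*-\beta$ and $\delta=\beta+\frac14\ge0$. For $\alpha\ne1$ we have $\sigma=\delta-\frac\gamma4$.

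Choose parameters with
$$
\tfrac12<\theta<2b'<1,\qquad\tfrac12<b<1-b',\qquad\text{and}\quad\theta\gamma>2\beta\ \text{ if }\alpha>1. \tag{4.1}
$$
If $\alpha>1$ and $\beta<0$, we take $b=\frac12+\frac\gamma{4\alpha}$. This is compatible with (4.1), since then $b<\frac34$.

### 4.1. The MMT nonlinearity

Define the weights
$$
p(M)=M^{-\sigma},\quad q(M)=M^{2\beta+\sigma}\quad(M\ge1),\qquad p(M)=q(M)=M^{\min(\beta,0)}\quad(M<1).
$$
By duality, it suffices to prove
$$
\Big|\iint p(D)u_1\,\overline{p(D)u_2}\,p(D)u_3\,\overline{q(D)u_4}\,dx\,dt\Big|\lesssim\|u_4\|_{X^{0,b'}}\prod_{j=1}^3\|u_j\|_{X^{0,b}}. \tag{4.2}
$$
Split each $u_j$ into pieces with $N_j\le|\xi|<2N_j$, where $N_j\in2^{\mathbb Z}$. Let $N=\max_j N_j$. The two largest frequencies are comparable.

**Case 1: $N\le2^{30}$.** We treat all these terms together, without dyadic splitting. The Sobolev inequality $\|D^{-1/4}f\|_4\lesssim\|f\|_2$ bounds each of the four factors in $L^4_x$. Hölder's inequality then gives (4.2), with $u_1,u_4\in L^2_{t,x}$ and $u_2,u_3\in L^\infty_tL^2_x$.

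From now on $N>2^{30}$.

**Case 2: $\min_j N_j>2^{-20}N$.** The product of the weights is $\sim N^{2\beta-2\sigma}$. For $\alpha\ne1$ this equals $N^{(\alpha-2)/2}$. Put $u_1,u_2$ in $L^4_tL^\infty_x$, $u_3$ in $L^\infty_tL^2_x$ and $u_4$ in $L^2_{t,x}$. By (2.1), this costs $N^{(2-\alpha)/2}$.

For $\alpha=1$ the weight is $N^{-1}$, and Bernstein's inequality applied to $u_1,u_2$ costs $N$. In both cases the sum over $N$ converges by Cauchy–Schwarz.

**Case 3: $\min_j N_j\le2^{-20}N$.** We group the four factors into two pairs and apply Cauchy–Schwarz and Proposition 3.2. There are two ways to form the pairs.

- If two frequencies are below $2^{-10}N$, pair each of them with one of the two largest. Conjugations do not affect the $L^2$ norm of a product, and $\Pi$ acts as the identity for suitable $c$.
- Otherwise, pair the lowest-frequency factor with a factor of opposite conjugation. Their product has frequency $\gtrsim N$. We may therefore insert $\Pi$ in front of both pairs, and each pair has the form $u\bar w$.

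Suppose that $N_4\ge2^{-10}N$, and let $M,M'$ be the two smallest of $N_1,N_2,N_3$. The resulting constant, including the weights, is
$$
N^{2\beta}\,p(M)B_\theta(N,M)\,p(M')B_\theta(N,M').
$$
If $N_4<2^{-10}N$ and $M=\min(N_1,N_2,N_3)$, the constant is
$$
N^{-2\sigma}\,p(M)B_1(N,M)\,q(N_4)B_\theta(N,N_4).
$$
The two remaining frequencies are comparable to $N$, and we sum over them by Cauchy–Schwarz. Set
$$
\Sigma_\theta=\sum_{M\le N}p(M)B_\theta(N,M),\qquad\Sigma'_\theta=\sum_{M\le N}q(M)B_\theta(N,M).
$$
It remains to prove, uniformly in $N$, that
$$
\text{(H)}\quad N^{2\beta}\Sigma_\theta^2\lesssim1,\qquad\qquad\text{(L)}\quad N^{-2\sigma}\Sigma_1\Sigma'_\theta\lesssim1 .
$$

*Case 3.1: $\alpha>1$.* Since $\theta>\frac12$,
$$
\sum_{M<1}M^{-1/4}B_\theta=\sum_{M<1}M^{1/4}(1+MN^\gamma)^{-\theta/2}\lesssim N^{-\gamma/4}. \tag{4.3}
$$
The same bound holds with $B_1$. Also $B_\theta\le M^{(1-\theta)/2}N^{-\theta\gamma/2}$. Hence, for any real $e$,
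$$
\sum_{M<1}B_\theta\lesssim N^{-\theta\gamma/2},\qquad
\sum_{1\le M\le N}M^eB_\theta\lesssim\big(N^{-\theta\gamma/2}+N^{e+\frac{1-\theta\alpha}2}\big)\log N. \tag{4.4}
$$
For the terms $M<1$, use (4.3) if $\beta<0$ and (4.4) if $\beta\ge0$. This gives
$$
N^{2\beta}\Sigma_\theta^2\lesssim\mathbf 1_{\beta<0}N^{2\beta-\gamma/2}+\big(N^{2\beta-\theta\gamma}+N^{\frac\alpha2-\theta\alpha}\big)\log^2N.
$$
All exponents are negative by (4.1), so (H) holds.

Next, (4.3) and $B_1\le N^{-\gamma/2}$ give
$$
\Sigma_1\lesssim N^{-\gamma/4}+N^{-\gamma/2}\sum_{1\le M\le N}M^{\gamma/4-\delta}\lesssim N^{-\gamma/4}.
$$
Thus $N^{-2\sigma}\Sigma_1\lesssim N^{\gamma/4-2\delta}$. Since $2\beta+\sigma+\frac12=3\delta-\frac\gamma4$, the bounds (4.3) and (4.4) yield
$$
N^{-2\sigma}\Sigma_1\Sigma_\theta'\lesssim N^{-2\delta}+\big(N^{\frac\gamma4-\frac{\theta\gamma}2-2\delta}+N^{\delta-\frac{\theta\alpha}2}\big)\log N.
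$$
This is bounded, because $\delta\ge0$, $\theta>\frac12$, and $\theta\alpha=\theta\gamma+\theta>2\beta+\frac12=2\delta$. So (L) holds, including at $\beta=-\frac14$.

*Case 3.2: $\alpha<1$.* Here $\beta\le0$ and $\sigma>0$. The terms $M<1$ contribute $O(1)$ to each sum. For $M\ge1$ we have $B_\theta\le M^{(1-\theta\alpha)/2}$, so
$$
p(M)B_\theta\le M^{-\beta-\alpha(2\theta-1)/4}.
$$
Hence $\Sigma_\theta\lesssim N^{-\beta}$, also when $\beta=0$. This proves (H). Moreover,
$$
N^{-2\sigma}\Sigma_1\Sigma'_\theta\lesssim N^{-2\sigma}\big(1+N^{-\beta-\frac\alpha4}\big)\big(1+N^{2\beta+\sigma+\frac{1-\theta\alpha}2}\big)\log^2N.
$$
After expanding, the four exponents are
$$
-2\sigma,\qquad \tfrac\gamma4-3\delta,\qquad \beta+\tfrac\alpha4-\tfrac{\theta\alpha}2,\qquad -\tfrac{\theta\alpha}2 .
$$
All are negative, so (L) holds.

*Case 3.3: $\alpha=1$ and $\beta<0$.* Now $\sigma=\beta+\frac12$. Geometric summation gives $\Sigma_1=\Sigma_\theta\lesssim N^{-\beta}$ and $\Sigma'_\theta\lesssim N^{3\beta+1}$. These imply (H) and (L).

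This proves (4.2).

### 4.2. The derivative NLS nonlinearity

The weights for (1.3) are bounded by $p$ and $q$, except when $\beta<0$ and the output frequency is below $1$. So let $-\frac14<\beta<0$, and let $W=D^{2\beta}w$, where $\hat w$ is supported in $|\xi|<1$. Since $|\xi|^{2\beta}\in L^2(-1,1)$,
$$
\|W\|_{L^2_tL^\infty_x}\lesssim\|w\|_{L^2_{t,x}}. \tag{4.5}
$$
We must bound $I=\iint v_1\bar v_2v_3\overline W\,dx\,dt$ by $\|w\|_{X^{0,b'}}\prod_j\|v_j\|_{X^{\sigma,b}}$.

If all frequencies are bounded, (4.5) and Bernstein's inequality suffice. If $\alpha\le1$, the remaining terms are covered by the proof of (L), because $\sum_{M<1}M^{2\beta+1/2}<\infty$.

Let $\alpha>1$. Split the $v_j$ into inhomogeneous dyadic pieces. Let $N\gg1$ be the largest and $M\ge1$ the smallest of their frequencies. Two of the three frequencies are $\sim N$. We first show that
$$
|I|\lesssim N^{-\gamma/2}\|w\|_{L^2}\prod_j\|v_j\|_{X^{0,b}}. \tag{4.6}
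$$
If $M\ll N$, apply Lemma 3.1 to the lowest-frequency factor and one other factor. If $M\sim N$, then $v_3\overline W$ has frequency $\gtrsim N$, and we apply Lemma 3.1 to $\Pi(v_1\bar v_2)$. In both cases put the third factor in $L^\infty_tL^2_x$ and use (4.5). This proves (4.6).

We claim the stronger bound
$$
|I|\lesssim N^{-\gamma/2}M^{-\gamma/4}\|w\|_{X^{0,b'}}\prod_j\|v_j\|_{X^{0,b}}. \tag{4.7}
$$
We may assume $M\gg1$. With $\xi_4=\xi_1-\xi_2+\xi_3$, the resonance function is
$$
\Omega=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4)=-\int_0^{\xi_4-\xi_3}\!\!\int_0^{\xi_4-\xi_1}\omega''(\xi_2+y+z)\,dy\,dz. \tag{4.8}
$$
One of the two integration intervals has length $\sim N$, and the other has length $\gtrsim M$. Also $\omega''\ge0$, and its integral over any interval of length $\sim N$ in $|\xi|\lesssim N$ is $\gtrsim N^\gamma$. Thus $|\Omega|\gtrsim L:=N^\gamma M\ge M^\alpha$. Consequently, one of the four functions has modulation $|\tau-\omega(\xi)|\gtrsim L$.

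If that function is $w$, then (4.6) gains the factor $L^{-b'}\le M^{-\gamma/4}$. If it is some $v_j$, put that factor in $L^2_{t,x}$ and the other two in $L^\infty_tL^2_x$. Use (4.5) and
$$
\|v_1\bar v_2v_3\|_{L^1_x}\lesssim M^{1/2}\prod_j\|v_j\|_{L^2_x}.
$$
The resulting constant is $L^{-b}M^{1/2}=N^{-\gamma/2}L^{\frac12-b}\le N^{-\gamma/2}M^{-\gamma/4}$, by our choice of $b$. This proves (4.7).

Multiplying the constant in (4.7) by the weight $(N^2M)^{-\sigma}$ gives $(N^2M)^{-\delta}$. This is summable because $\delta>0$. The proof of Proposition 2.3 is complete. ∎

## 5. The endpoint $\beta=(\alpha-1)/2$

Let $\alpha>1$, $2\beta=\gamma$ and $\sigma\ge\frac\alpha4$. We first solve (1.3).

Take an even $\varphi\in C_c^\infty([-2,2])$ that equals $1$ on $[-1,1]$. Let $P_1=\varphi(D)$, and let $P_N=\varphi(D/N)-\varphi(2D/N)$ for $N=2,4,\dots$. Define
$$
Z=L^1_xL^2_t(\mathbb R^2),\qquad\|G\|_{\mathcal G^\sigma}^2=\sum_{N\ge1}N^{2\sigma+\gamma}\|P_NG\|_Z^2,\qquad
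\mathcal IG=-i\int_{-\infty}^tS(t-t')D^\gamma G(t')\,dt'.
$$
Let $\mathcal G^\sigma_T$ be the subspace of functions supported in $0\le t\le T$. For $N\ge2$, the dual of the first estimate in (2.2) gives
$$
\Big\|\int_{t_1}^{t_2}S(-t)P_NG\,dt\Big\|_2\lesssim N^{-\gamma/2}\|\mathbf 1_{[t_1,t_2]}P_NG\|_Z. \tag{5.1}
$$
On bounded time intervals, the same bound for $N=1$ follows from Bernstein's inequality. Hence $\mathcal I$ maps $\mathcal G^\sigma_T$ boundedly into $C([0,T];H^\sigma)$.

We seek solutions in the class
$$
v=S(t)v_0+\mathcal IG,\qquad G=\kappa\mathbf 1_{[0,T]}|v|^2v\in\mathcal G^\sigma_T. \tag{5.2}
$$

### 5.1. The Duhamel operator

Fix $\chi\in C_c^\infty(0,\infty)$ and $N\ge1$. Let $\mathcal I_\pm$ be the composition of $\mathcal I$ with the multiplier $\chi(\pm\xi/N)$. For $G\in Z$, write $g(y)=\|G(\cdot,y)\|_{L^2_t}$. The following lemma adapts the decomposition in [BIKT, P].

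**Lemma 5.1.** *We have $\mathcal I_\pm=\mathcal M_\pm+\mathcal R_\pm$, with the following properties.*

*(a) There are functions $f_y$ of frequency $\sim N$, with $\|f_y\|_2\lesssim N^{\gamma/2}g(y)$, such that*
$$
\mathcal M_\pm G(t,x)=\int_{\pm(y-x)>0}S(t)f_y(x)\,dy.
$$
*In particular, $\|\mathcal M_\pm G(\cdot,x)\|_{L^2_t}\lesssim\int_{\pm(y-x)>0}g(y)\,dy$. In the time variable, $\mathcal M_\pm$ is a Fourier multiplier supported in $\tau>0$.*

*(b) The remainder satisfies*
$$
\|\mathcal R_\pm G(\cdot,x)\|_{L^2_t}+N^{-\alpha/2}\|\mathcal R_\pm G(\cdot,x)\|_{L^\infty_t}\lesssim\int\langle N(x-y)\rangle^{-2}g(y)\,dy .
$$

*Proof.* By reflection, we need only consider the sign $+$. After a Fourier transform in time, $\mathcal I_+$ is convolution in $x$ with $k(\tau/N^\alpha,Nx)$, where
$$
k(\tau,x)=\frac1{2\pi}\int e^{ix\xi}\frac{\xi^\gamma\chi(\xi)}{\xi^\alpha-\tau+i0}\,d\xi.
$$
Choose a compact interval $J\subset(0,\infty)$ whose interior contains $\operatorname{supp}\chi$. If $\tau$ is not of the form $\mu^\alpha$ with $\mu\in J$, integration by parts gives $|k|\lesssim\langle\tau\rangle^{-1}\langle x\rangle^{-2}$.

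If $\tau=\mu^\alpha$ with $\mu\in J$, the symbol equals $h_\mu(\xi)/(\xi-\mu+i0)$, where
$$
h_\mu(\xi)=\xi^\gamma\chi(\xi)\frac{\xi-\mu}{\xi^\alpha-\mu^\alpha}.
$$
The functions $h_\mu$ form a bounded family in $C_c^\infty$, and $h_\mu(\mu)=\chi(\mu)/\alpha$. The inverse Fourier transform of $(\xi-\mu+i0)^{-1}$ is $-i\mathbf 1_{x<0}e^{i\mu x}$. Hence
$$
k(\tau,x)=-ie^{i\mu x}\int_x^\infty e^{-i\mu y}\check h_\mu(y)\,dy.
$$
Since $\check h_\mu$ decays rapidly, we obtain for all $\tau$
$$
k(\tau,x)=-\frac i\alpha\mathbf 1_{x<0}\mathbf 1_{\tau>0}\,\chi(\tau^{1/\alpha})e^{i\tau^{1/\alpha}x}+O\big(\langle\tau\rangle^{-1}\langle x\rangle^{-2}\big).
$$

Let $\mathcal M_+$ correspond to the first term and $\mathcal R_+$ to the second. Part (b) follows from Plancherel's theorem and Cauchy–Schwarz in $\tau$. For part (a), the substitution $\tau=\mu^\alpha$ gives the stated formula with
$$
\hat f_y(\mu)=C\mu^\gamma\chi(\mu/N)e^{-i\mu y}(\mathcal F_tG)(\mu^\alpha,y).
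$$
Plancherel's theorem then gives $\|f_y\|_2^2\lesssim N^\gamma g(y)^2$. ∎

### 5.2. The trilinear estimate

In this subsection, time is restricted to $[0,1]$. Let $Y^\sigma$ be the space of triples $(h,f,G)$, where $f\in H^\sigma$, $G\in\mathcal G_1^\sigma$, and $h\in L^2_xL^\infty_t$ has spatial frequencies in $[-1,1]$. We denote a triple by the function $v=h+S(t)f+\mathcal IG$ that it represents. Put $v_N=P_Nv$ and
$$
y_N=\|P_Nf\|_2+N^{\gamma/2}\|P_NG\|_Z+\mathbf 1_{N=1}\|h\|_{L^2_xL^\infty_t},\qquad\|v\|_{Y^\sigma}^2=\sum_N N^{2\sigma}y_N^2 .
$$

**Lemma 5.2.** *For $v,v'\in Y^\sigma$,*
$$
\|v_N\|_{L^\infty_xL^2_t}\lesssim N^{-\gamma/2}y_N,\qquad\|v_N\|_{L^2_xL^\infty_t}\lesssim N^{\alpha/4}y_N,
$$
$$
\|v_Nv'_M\|_{L^2_{t,x}}\lesssim N^{-\gamma/2}y_Ny'_M\qquad(M\ll N).
$$

*Proof.* For $N=1$, apply $\|z\|_{L^2_xL^\infty_t}\le\|z(0)\|_2+\|\partial_tz\|_{L^1_tL^2_x}$ to $z=v_1-h$, and use $\|P_1G\|_{L^1_tL^2_x}\lesssim\|P_1G\|_Z$. This gives the second estimate. The first then follows from Bernstein's inequality.

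For $N\ge2$, Lemma 5.1 gives $v_N=m_N+r_N$. Here $|m_N|$ is bounded by an integral of moduli of free solutions of frequency $\sim N$, whose $L^2$ norms integrate to $O(y_N)$. By Young's inequality, the remainder satisfies
$$
\|r_N\|_{L^\infty_xL^2_t}\lesssim N^{-\gamma/2}y_N,\qquad\|r_N\|_{L^2_xL^\infty_t}\lesssim y_N,\qquad\|r_N\|_{L^2_{t,x}}\lesssim N^{-\alpha/2}y_N .
$$
Together with (2.2), these bounds prove the first two estimates. When $M=1$, those two estimates imply the third.

For $M\ge2$, write
$$
v_Nv'_M=m_Nm'_M+m_Nr'_M+r_Nv'_M.
$$
Lemma 3.1 and Minkowski's inequality control the first term. The second is at most $\|m_N\|_{L^\infty_xL^2_t}\|r'_M\|_{L^2_xL^\infty_t}$ in $L^2$. For the third, (5.1) and Bernstein's inequality give
$$
\|r_N\|_{L^2}\|v'_M\|_{L^\infty}\lesssim N^{-\alpha/2}M^{1/2}y_Ny'_M\le N^{-\gamma/2}y_Ny'_M.\qquad∎
$$

**Proposition 5.3.** *For $\sigma\ge\frac\alpha4$, and for any placement of complex conjugates,*
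$$
\|\mathbf 1_{[0,1]}v^1v^2v^3\|_{\mathcal G^\sigma}\lesssim\sum_j\|v^j\|_{Y^\sigma}\prod_{k\ne j}\|v^k\|_{Y^{\alpha/4}}.
$$

*Proof.* By symmetry, consider pieces with $N_1\ge N_2\ge N_3$. We use
$$
\|FF'\|_Z\le\|F\|_{L^2_{t,x}}\|F'\|_{L^2_xL^\infty_t}
$$
and Lemma 5.2. This bounds $\|v^1_{N_1}v^2_{N_2}v^3_{N_3}\|_Z$ by $N_1^{-\gamma/2}y^1_{N_1}\|v^2\|_{Y^{\alpha/4}}\|v^3\|_{Y^{\alpha/4}}$ times the following factor.

- If $N_2\ll N_1$, apply the bilinear estimate to $v^1_{N_1}v^2_{N_2}$. The factor is $N_2^{-\alpha/4}$.
- If $N_3\ll N_2\sim N_1$, apply it to $v^1_{N_1}v^3_{N_3}$. The factor is $N_3^{-\alpha/4}$.
- If $N_3\sim N_1$, put $v^1_{N_1}$ in $L^\infty_xL^2_t$ and the other two in $L^2_xL^\infty_t$. The factor is $1$.

The sum of these factors over $N_2$ and $N_3$ is bounded uniformly in $N_1$. The output frequency $N$ satisfies $N\lesssim N_1$. Finally, by Schur's test,
$$
\Big\|\sum_{N_1\gtrsim N}(N/N_1)^{\sigma+\gamma/2}N_1^\sigma y^1_{N_1}\Big\|_{\ell^2_N}\lesssim\|v^1\|_{Y^\sigma}.\qquad∎
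$$

### 5.3. The linearised operator

Proposition 5.3 contains no small power of the time interval. Large data therefore require another argument. For a time-independent function $a$, define the real-linear operators
$$
\Lambda w=\kappa(2|a|^2w+a^2\bar w),\qquad\mathcal K=\Lambda(1-P_1)\mathcal I,\qquad\mathcal K_T=\mathbf 1_{[0,T]}\mathcal K .
$$

**Lemma 5.4.** *Given $R\ge1$ and $\sigma\ge\frac\alpha4$, there are $A,\eta_0>0$ with the following property. If $\|a\|_2\le R$ and $\operatorname{supp}\hat a\subset[-\eta,\eta]$ with $\eta\le\eta_0$, then $\|(I-\mathcal K_T)^{-1}\|\le A$ on $\mathcal G^\sigma_T$, for all $0<T\le1$.*

*Proof.* We show that a high power of $\mathcal K$ is small on $\mathcal G^\sigma$. Fix $n\ge2$ and assume $2n\eta\le\frac14$.

**Step 1: reduction to one frequency.** Each application of $\mathcal K$ changes $|\xi|$ by at most $2\eta$. So, for $m\le n$, the frequencies of $\mathcal K^mP_NG$ satisfy $|\xi|\le3N$. If $N\ge2$, they also satisfy $|\xi|\ge N/4$.

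On these frequencies, $1-\varphi(\xi)=\chi(|\xi|/N)$, where $\chi$ is one of finitely many functions in $C_c^\infty([\frac18,4])$. Hence $\mathcal K^mP_NG=\mathcal L^mP_NG$, where $\mathcal L=\mathcal A+\mathcal B$ and
$$
\mathcal AG=2\kappa|a|^2(\mathcal I_++\mathcal I_-)G,\qquad\mathcal BG=\kappa a^2\,\overline{(\mathcal I_++\mathcal I_-)G}.
$$
It follows that, for $m\le n$,
$$
\|\mathcal K^m\|_{\mathcal G^\sigma\to\mathcal G^\sigma}\le C_\sigma\sup_N\|\mathcal L^m\|_{Z\to Z}, \tag{5.3}
$$
with $C_\sigma$ independent of $m$ and $n$.

By Lemma 5.1, $\mathcal I_\pm$ and $\mathcal M_\pm$ map $Z$ to $L^\infty_xL^2_t$. Thus $\mathcal A$ and $\mathcal B$ have norm $O(R^2)$ on $Z$. The operators $\mathcal R_\pm$ are bounded on $Z$. Replacing $\mathcal I_\pm$ by $\mathcal M_\pm$ therefore changes $\mathcal A$ and $\mathcal B$ by $O(\|a\|_\infty^2)=O(\eta R^2)$.

**Step 2: powers of $\mathcal A$.** The spatial frequency supports give $\mathcal I_\mp|a|^2\mathcal I_\pm=0$. So $\mathcal A^m=\sum_\pm(2\kappa|a|^2\mathcal I_\pm)^m$. Iterating Lemma 5.1(a) gives
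$$
\|(|a|^2\mathcal M_\pm)^m\|_{Z\to Z}\le C^m\int_{x_1<\dots<x_m}\prod_{j=1}^m|a(x_j)|^2\,dx\le\frac{(CR^2)^m}{m!}.
$$
Consequently $\|\mathcal A^m\|\le(CR^2)^m/m!+C(m,R)\eta$, after enlarging $C$.

**Step 3: the conjugate term.** Since $a$ does not depend on time, $a^2\overline{\mathcal M_\pm G}$ has only negative time frequencies. Both $\mathcal M_+$ and $\mathcal M_-$ annihilate it. By the replacement bound in Step 1, $\|\mathcal L\mathcal B\|\lesssim\eta R^4$.

**Step 4: conclusion.** We have the identity
$$
\mathcal L^n=\mathcal L\mathcal A^{n-1}+\sum_{j=1}^{n-1}\mathcal L^j\mathcal B\mathcal A^{n-1-j}.
$$
Steps 2 and 3 give
$$
\|\mathcal L^n\|\le\frac{(CR^2)^n}{(n-1)!}+C(n,R)\eta .
$$
Choose $n$ large and then $\eta_0$ small, so that (5.3) gives $\|\mathcal K^n\|\le\frac12$.

The values of $\mathcal KG$ up to a given time depend only on those of $G$ up to that time. Hence $\mathcal K_T^m=\mathbf 1_{[0,T]}\mathcal K^m$ on $\mathcal G_T^\sigma$. The Neumann series for $(I-\mathcal K_T)^{-1}$ therefore converges, with a bound depending only on $R$ and $\sigma$. ∎

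### 5.4. Proof of Theorems 1.1 and 1.4 at the endpoint

Let $\|v_0\|_{H^\sigma}<R$, where $R\ge1$, and take $A,\eta_0$ from Lemma 5.4. We shall choose small constants $\varepsilon$, then $\eta\le\eta_0$, then a dyadic $\lambda$. All three depend only on $R$ and $\sigma$.

**Rescaling.** The map $v\mapsto\lambda^{1/2}v(\lambda^\alpha t,\lambda x)$ preserves the equation, the $L^2_x$ norm and the class (5.2), with $T$ rescaled. Rename the rescaled datum $v_0$, and let $\hat a=\mathbf 1_{[-\eta,\eta]}\hat v_0$. Then
$$
\|a\|_2\le R,\qquad\|a\|_\infty\lesssim\eta^{1/2}R,\qquad\|v_0-a\|_{H^\sigma}\lesssim(\lambda/\eta)^\sigma R.
$$
Choose $\lambda$ so that the last norm is at most $\eta$. Represent $a$ by the triple $(a,0,0)$. Represent $z=S(t)v_0-a$ by $(S(t)a-a,\,v_0-a,\,0)$. Since $\|S(t)a-a\|_{L^2_xL^\infty_{t\in[0,1]}}\le\|D^\alpha a\|_2\le\eta R$, we have
$$
\|a\|_{Y^\sigma}\le R,\qquad\|z\|_{Y^\sigma}\lesssim\eta R.
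$$

**Existence.** Let $T\le1$ and write $v=a+z+\mathcal IG$. Then (5.2) is equivalent to $(I-\mathcal K_T)G=F(G)$, where
$$
F(G)=\mathbf 1_{[0,T]}\big[\kappa|a|^2a+\Lambda z+\Lambda P_1\mathcal IG+Q(z+\mathcal IG)\big],
$$
$$
Q(w)=\kappa\big(2a|w|^2+\bar aw^2+|w|^2w\big).
$$
The first and third terms in $F$ have bounded frequencies. Their norms in $\mathcal G^\sigma_T$ are at most $C\|a\|_\infty R^2$ and $C\|a\|_\infty R\|G\|_{\mathcal G^\sigma}$. Proposition 5.3 controls the other two terms. Thus, for $G,G'$ in the ball of radius $\varepsilon\le1$ in $\mathcal G^\sigma_T$,
$$
\|F(0)\|\le C_R\,\eta^{1/2},\qquad\|F(G)-F(G')\|\le C_R(\eta^{1/2}+\varepsilon)\|G-G'\|.
$$
Choose $\varepsilon$, and then $\eta$, so that
$$
AC_R(\eta^{1/2}+\varepsilon)\le\tfrac12,\qquad AC_R\,\eta^{1/2}\le\tfrac\varepsilon4.
$$
Then $(I-\mathcal K_T)^{-1}F$ is a contraction on this ball. Taking $T=1$ and undoing the scaling gives a solution on $[0,\lambda^\alpha]$.

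**Uniqueness.** For $G\in\mathcal G^\sigma_T$, dominated convergence gives $\|\mathbf 1_{[0,T']}G\|_{\mathcal G^\sigma}\to0$ as $T'\to0$. After rescaling, any two solutions in the class (5.2) therefore lie in the contraction ball for a short time, and they agree for that time. Restarting at later times gives uniqueness on $[0,T]$.

**Analyticity.** Keep $a$ fixed and vary $v_0$ slightly. The fixed point map remains a contraction and is polynomial in $(v_0,G)$. The analytic implicit function theorem applies, and uniqueness makes these local solution maps consistent.

**Persistence of regularity.** Let $v_0\in H^{\sigma_1}$ with $\sigma_1>\sigma$. Take $A,\eta_0$ valid for both exponents. On the same ball, Proposition 5.3 gives
$$
\|F(G)\|_{\mathcal G^{\sigma_1}}\le C_{R,\sigma_1}\big[(\eta^{1/2}+\varepsilon)\|G\|_{\mathcal G^{\sigma_1}}+1+\|v_0\|_{H^{\sigma_1}}\big].
$$
Decrease $\varepsilon$ and $\eta$ in terms of $R$ and $\sigma_1$ only. Then the iterates starting from $0$ stay bounded in $\mathcal G^{\sigma_1}$, so their limit belongs to this space.

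**The MMT model.** Given $u_0\in H^s$, solve (5.2) with $v_0=D^\beta u_0$ and $\sigma=s-\beta$. Put
$$
u=S(t)u_0-i\int_0^tS(t-t')D^\beta G\,dt'.
$$
By (5.1), $u\in C([0,T];H^s)$, and $u$ depends analytically on $u_0$. Since $D^\beta u=v$, the function $u$ solves (1.1). It is the only solution for which $D^\beta u$ belongs to the class (5.2). ∎

## 6. Ill-posedness and optimal parameter thresholds

The first three examples below adapt those of [PPW1, Section 5] to all $\alpha>0$.

### 6.1. Proof of Theorem 1.3(a)

Assume that (1.2) holds for some $T\le1$. Apply it to $f=\sum_je^{i\phi_j}f_j$ and average over the phases against $e^{-i(\phi_1-\phi_2+\phi_3)}$. By homogeneity, we obtain
$$
\|\mathcal T(f_1,f_2,f_3)(t)\|_{H^s}\lesssim\prod_j\|f_j\|_{H^s},\qquad 0\le t\le T.
$$
With $\xi_1=\xi_4+\xi_2-\xi_3$ and $\Omega=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4)$,
$$
|\widehat{\mathcal T}(t,\xi_4)|=C\Big|\iint\frac{e^{it\Omega}-1}{i\Omega}\,|\xi_1\xi_2\xi_3\xi_4|^\beta\,\hat f_1(\xi_1)\overline{\hat f_2(\xi_2)}\hat f_3(\xi_3)\,d\xi_2\,d\xi_3\Big|.
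$$
When $|t\Omega|\le1$, the real part of the quotient is at least $t/2$.

For $0<\ell\le\frac14\min(M,N)$, take
$$
\hat f_1=\ell^{-1/2}\mathbf 1_{[N,N+\ell]},\qquad\hat f_2=\hat f_3=\ell^{-1/2}\mathbf 1_{[M,M+\ell]}.
$$
If $|\Omega|\le1$ on the supports, then
$$
|\widehat{\mathcal T}(T,\xi_4)|\gtrsim T\ell^{1/2}(NM)^{2\beta}\qquad\text{for }\xi_4\in[N+\tfrac\ell4,N+\tfrac{3\ell}4]. \tag{6.1}
$$
The trilinear bound therefore forces
$$
\ell\,(NM)^{2\beta}\lesssim\langle M\rangle^{2s}. \tag{6.2}
$$
By the mean value theorem, $|\Omega|\lesssim\ell(N^\gamma+M^\gamma)$. If $M=N$, all frequencies are positive and comparable, so the identity (4.8) holds for every $\alpha$. It gives $|\Omega|\lesssim\ell^2N^{\alpha-2}$, and $\Omega=0$ when $\alpha=1$. In what follows, $c$ is a small constant.

1. Let $M=N\to\infty$. Take $\ell=cN^{(2-\alpha)/2}$ if $\alpha\neq1$, and $\ell=N/4$ if $\alpha=1$. Then (6.2) gives $s\ge s_*$.
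2. Let $M=1$, $N\to\infty$ and $\ell=cN^{-2\beta_*}$. Then (6.2) gives $\beta\le\beta_*$.
3. Let $M=N\to0$ and $\ell=N/4$. Then (6.2) gives $\beta\ge-\frac14$.
4. If $(\alpha,\beta,s)=(1,0,\frac12)$, take instead $\hat f_1=N^{-1}\mathbf 1_{[N,2N]}$ and $\hat f_2=\hat f_3=\xi^{-1}\mathbf 1_{[1,N/4]}$. For $\xi_4\in[\frac54N,\frac74N]$ we have $\Omega=0$. Hence $\|\mathcal T(T)\|_{H^{1/2}}\gtrsim T\log^2N$, whereas $\prod_j\|f_j\|_{H^{1/2}}\sim\log N$. This is a contradiction for large $N$.

Thus $(\alpha,\beta,s)$ is admissible. ∎

### 6.2. Proof of Theorem 1.3(b)

Let $\Phi$ be the flow near $0$ in $H^{s_*}$. The fixed point equations, with $a=0$ at the endpoint, give
$$
\Phi(u_0)=S(t)u_0-i\kappa\mathcal T(u_0,u_0,u_0)+O(\|u_0\|_{H^{s_*}}^5)\quad\text{in }C([0,T];H^{s_*}).
$$
By density, the derivative at $0$ of any differentiable extension must be $u_0\mapsto S(t)u_0$.

Let $\hat f_N=N^{-s_*}\ell^{-1/2}\mathbf 1_{[N,N+\ell]}$, with $\ell$ as in example 1. By (6.1), the part of $\mathcal T(f_N,f_N,f_N)(T)$ with frequencies in $[N,N+\ell]$ has $H^{s_*}$ norm $\gtrsim T$. Fix $\varepsilon>0$ with $\varepsilon^2\ll T$. Projecting onto these frequencies gives
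$$
\|\Phi(\varepsilon f_N)(T)-S(T)\varepsilon f_N\|_{H^s}\gtrsim T\varepsilon^3N^{s-s_*}\sim T\varepsilon^2\|\varepsilon f_N\|_{H^s}.
$$
Since $\|\varepsilon f_N\|_{H^s}\to0$ as $N\to\infty$, this contradicts differentiability at $0$. ∎

### 6.3. The negative statements in Theorem 1.4

For (1.3), the multiplier $|\xi_1\xi_2\xi_3\xi_4|^\beta$ is replaced by $|\xi_4|^{2\beta}$. Condition (6.2) becomes $\ell N^{2\beta}\lesssim\langle M\rangle^{2\sigma}$. Examples 1, 2 and 4 apply as before, with $s=\sigma+\beta$.

If $\beta\le-\frac14$, take $\hat f_1=\hat f_3=\mathbf 1_{[1,2]}$ and $\hat f_2=\mathbf 1_{[2,4]}$. For small $t>0$ we have $|\widehat{\mathcal T}(t,\xi)|\gtrsim t|\xi|^{2\beta}$ near $\xi=0$. So $\mathcal T(t)$ belongs to no $H^\sigma$.

Finally, let $\beta=-\frac14$, and suppose that $v\in C([0,T];H^\sigma)$ is a solution with $\sigma\ge\frac16$. By Sobolev embedding, $|v|^2v\in C([0,T];L^1)$. Hence
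$$
h(t,\xi)=\int_0^te^{i(t-t')\omega(\xi)}\,\widehat{|v|^2v}(t',\xi)\,dt'
$$
is continuous in $\xi$. Duhamel's formula shows that $|\xi|^{-1/2}h(t,\xi)$ is square integrable near $\xi=0$. This forces $h(t,0)=0$ for every $t$. Differentiating at $t=0$ gives $\int|v_0|^2v_0\,dx=0$, which proves the last statement. ∎

## References

[BIKT] I. Bejenaru, A. Ionescu, C. Kenig, D. Tataru, *Global Schrödinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces*, Ann. of Math. 173 (2011).

[BT] I. Bejenaru, D. Tataru, *Large data local solutions for the derivative NLS equation*, J. Eur. Math. Soc. 10 (2008).

[B] J. Bourgain, *Periodic Korteweg de Vries equation with measures as initial data*, Selecta Math. 3 (1997).

[BLLZ] E. Brun, G. Li, R. Liu, Y. Zine, *Global well-posedness of one-dimensional cubic fractional nonlinear Schrödinger equations in negative Sobolev spaces*, arXiv:2311.13370.

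[CHKL] Y. Cho, G. Hwang, S. Kwon, S. Lee, *Well-posedness and ill-posedness for the cubic fractional Schrödinger equations*, Discrete Contin. Dyn. Syst. 35 (2015).

[GTV] J. Ginibre, Y. Tsutsumi, G. Velo, *On the Cauchy problem for the Zakharov system*, J. Funct. Anal. 151 (1997).

[G] Z. Guo, *Local well-posedness and a priori bounds for the modified Benjamin–Ono equation*, Adv. Differential Equations 16 (2011).

[HKV] B. Harrop-Griffiths, R. Killip, M. Vişan, *Sharp well-posedness for the cubic NLS and mKdV in $H^s(\mathbb R)$*, Forum Math. Pi 12 (2024).

[HIT] H. Hirayama, M. Ikeda, T. Tanaka, *Well-posedness for the fourth-order Schrödinger equation with third order derivative nonlinearities*, arXiv:2004.03215.

[HS] Y. Hong, Y. Sire, *On fractional Schrödinger equations in Sobolev spaces*, Commun. Pure Appl. Anal. 14 (2015).

[KPV] C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991).

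[KT] C. Kenig, H. Takaoka, *Global wellposedness of the modified Benjamin–Ono equation with initial data in $H^{1/2}$*, Int. Math. Res. Not. (2006).

[MMT] A. Majda, D. McLaughlin, E. Tabak, *A one-dimensional model for dispersive wave turbulence*, J. Nonlinear Sci. 7 (1997).

[OT] T. Ozawa, Y. Tsutsumi, *Space-time estimates for null gauge forms and nonlinear Schrödinger equations*, Differential Integral Equations 11 (1998).

[PPW1] M. Panthee, J. Patterson, Y. Wang, *On the well-posedness of the initial value problem for the MMT model*, arXiv:2601.07771.

[PPW2] M. Panthee, J. Patterson, Y. Wang, *Unconditional well-posedness for the MMT equation on the torus*, arXiv:2606.28290.

[P] D. Pornnopparath, *Small data well-posedness for derivative nonlinear Schrödinger equations*, arXiv:1710.07415.

[T] H. Takaoka, *Well-posedness for the one-dimensional nonlinear Schrödinger equation with the derivative nonlinearity*, Adv. Differential Equations 4 (1999).

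[WE] H. Wang, A. Esfahani, *On the Cauchy problem for a nonlocal nonlinear Schrödinger equation*, Discrete Contin. Dyn. Syst. Ser. B 27 (2022).
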